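\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}[theo]{Assumptions}
\newtheorem{exa}[theo]{Example}
\newcommand{\R}{\mathbf R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\title[Asymptotic completeness for acoustic boundary conditions]{Asymptotic completeness for wave equations with acoustic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
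\keywords{Acoustic boundary conditions, strong stability, absolutely continuous spectrum, modified scattering.}
\subjclass[2020]{35L20, 35B40, 35P25, 47D06}

\begin{document}

\begin{abstract}
We determine the long-time behaviour of all finite energy solutions of the wave equation with acoustic boundary conditions on a bounded domain, for smooth coefficients. Up to a static or spectrally singular part, each solution approaches a free vibration of the wall with an explicit logarithmic phase. This gives a necessary and sufficient condition for strong stability and, in the undamped case, the absolutely continuous part of the generator. Non-smooth coefficients are also treated.
\end{abstract}

\maketitle

\section{Introduction}

Sound in a cavity with rigid walls is a superposition of standing waves. Walls that yield to the pressure take part in the motion, and one may ask where the energy eventually goes. The classical model of a locally reacting wall, cf.\ \cite{MI68} and \cite{BR74}, is the wave equation with \emph{acoustic boundary conditions}
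\begin{equation}\tag{ABC}
\left\{
\begin{array}{rcll}
\ddot\phi&=&c^2\Delta\phi&\text{in }\Omega,\\
m\ddot\delta+d\dot\delta+k\delta&=&-\rho\dot\phi&\text{on }\Gamma:=\partial\Omega,\\
\dot\delta&=&\partial_\nu\phi&\text{on }\Gamma.
\end{array}
\right.
\end{equation}
The unknowns are the velocity potential $\phi$ of a gas in a bounded domain $\Omega\subset\R^n$, $n\ge2$, and the normal displacement $\delta$ of the wall. The constants $c,\rho>0$ are the sound speed and the density. Each point $z\in\Gamma$ is an oscillator with mass $m(z)>0$, stiffness $k(z)>0$ and resistivity $d(z)\ge0$. Its natural frequency is
$$\omega(z):=\sqrt{k(z)/m(z)}.$$

J.T. Beale \cite{Be76} proved well-posedness, located the spectrum of the generator, and discovered that it always has an essential part. This lack of compactness was studied further in \cite{GGG03} and \cite{Mu06}. In \cite[Remark~2.10]{Mu06}, D. Mugnolo observes that a countable spectrum on the imaginary axis would make the solutions asymptotically almost periodic, and he calls for a complete spectral theory of the problem.

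Much of the later work concerns the decay of damped solutions, which is not uniform but can be polynomial, cf.\ \cite{LL98}, \cite{MQ03} and \cite{AN15}. If surface tension is added to the wall, the resolvent becomes compact. For that model Mugnolo and E. Vitillaro \cite{MV24} have shown that on a connected wall any $d\not\equiv0$ drives all solutions to equilibrium, while for $d\equiv0$ solutions expand into standing waves. For (ABC) itself, the spectrum contains intervals of the imaginary axis when $\omega$ varies on an undamped part of the wall. To our knowledge, neither the nature of this spectrum nor the long-time behaviour of the solutions has been determined.

\bigskip
We answer these questions for arbitrary smooth coefficients, with no geometric or non-degeneracy condition. Our main result, Theorem~\ref{main}, says that every finite energy solution is the sum of three terms. The first is static if $d\not\equiv0$, and has singular spectral measure if $d\equiv0$. In the second the gas is at rest and the wall vibrates as
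$$a_+(z)e^{i\Phi(t,z)}+a_-(z)e^{-i\Phi(t,z)},\qquad
\Phi=\omega t-\frac{\rho\,\omega}{2m|\nabla\omega|}\log t.$$
The third tends to zero in energy. The amplitudes $a_\pm$ vanish outside
$$\Gamma_\infty:=\{z\in\Gamma: d(z)=0,\ \nabla\omega(z)\ne0\},$$
and those that occur are dense in $L^2(\Gamma_\infty)^2$.

Thus a damped system is strongly stable, modulo equilibria, \emph{if and only if} $\Gamma_\infty$ has measure zero. If $\omega$ varies on an undamped patch, however small, most solutions never come to rest, although there is no undamped oscillating mode. In an undamped system with a Morse function $\omega$, all the sound that is not carried by standing waves is absorbed by the wall. For a dense set of such solutions its energy decays exactly like $1/t$.

The mechanism is dephasing. Neighbouring oscillators drift apart, so that the wall develops ripples of wave number $t|\nabla\omega|$. The gas follows them only in a layer of thickness $1/(t|\nabla\omega|)$, and the mass of this layer produces the logarithm in $\Phi$. In physics, a closely related effect is the critical layer absorption in the cochlea described by J. Lighthill \cite{Li81}.

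\bigskip
The closest mathematical work is the spectral theory of self-adjoint pseudodifferential operators of order zero, developed for internal waves by Y. Colin de Verdi\`ere and L. Saint-Raymond \cite{CS20}, \cite{Co20} and continued in \cite{DZ19} and \cite{Wa23}. It obtains limiting absorption principles from Mourre's method \cite{Mo81} or from radial estimates. Our boundary operator has order zero as well, but it is dissipative and depends nonlinearly on the frequency. We use a time-dependent argument instead, which treats the damped and the undamped case together and yields convergence in energy. It is based on vector fields of the form $X-it$, which are familiar from inviscid damping, cf.\ \cite{WZZ20} and, for Mourre's method in that setting, \cite{GNRS20}. The logarithmic phase is of the type introduced by J.D. Dollard \cite{Do64} in Coulomb scattering.

In Section~2 we set up the problem and reduce it to the boundary. Section~3 contains the basic estimate. In Section~4 we prove the main theorem and the stability criterion, and in Section~5 we describe the spectrum for $d\equiv0$. In Section~6 we extend the criterion to discontinuous damping and show that it fails for a merely continuous stiffness.

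\section{General setting and reduction to the boundary}

Replacing $t,\delta,m,d,k$ by $ct$, $c\delta$, $m/\rho$, $d/(\rho c)$, $k/(\rho c^2)$, we may take $c=\rho=1$.

\begin{assum}\leavevmode

(A$_1$) $\Omega\subset\R^n$, $n\ge2$, is bounded, open and connected, with $C^\infty$ boundary $\Gamma$.

(A$_2$) $m,k,d\in L^\infty(\Gamma)$, the functions $m,k$ have a positive lower bound, and $d\ge0$. Either $d\equiv0$, or $d>0$ a.e.\ on a nonempty open subset of $\Gamma$.

(A$_3$) $m,k,d\in C^\infty(\Gamma)$.
\end{assum}

Conditions (A$_1$) and (A$_2$) hold throughout, while (A$_3$) is imposed only in Sections~3--5. We put $Q:=(1-\Delta_\Gamma)^{-1/2}$ and write $H^s:=H^s(\Gamma)$, with norm $\|u\|_s:=\|Q^{-s}u\|_{L^2(\Gamma)}$, and $L^2(H^s):=L^2(\R;H^s)$. The trace operator is $\gamma$, and gradients of functions on $\Gamma$ are tangential.

The state $U=(\phi,p,\delta,v)$, where $p=\dot\phi$ and $v=\dot\delta$, belongs to
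$$\cX:=(H^1(\Omega)/\mathbf C)\times L^2(\Omega)\times H^0\times H^0,$$
$$\|U\|^2:=\int_\Omega(|\nabla\phi|^2+|p|^2)+\int_\Gamma(k|\delta|^2+m|v|^2).$$
Then (ABC) reads $\dot U=\cA U$, with
$$\cA U:=\big(p,\ \Delta\phi,\ v,\ -m^{-1}(\gamma p+k\delta+dv)\big),$$
$$D(\cA):=\{U\in\cX: p\in H^1(\Omega),\ \Delta\phi\in L^2(\Omega),\ \partial_\nu\phi=v\}.$$
For $d\equiv0$ this operator is skew-adjoint, cf.\ \cite{Be76}. Indeed, it is skew-symmetric by Green's formula, and $(\pm1-\cA)U=F$ reduces to a problem for $p$ with the coercive form $\int_\Omega(|\nabla p|^2+|p|^2)+\int_\Gamma(m+k)^{-1}|p|^2$. The term with $d$ is a bounded dissipative perturbation. Hence $\cA$ generates a group $T(t)$, contractive for $t\ge0$, and each orbit $U(t)$ satisfies
\begin{equation}\label{energy}
\frac{\mathrm d}{\mathrm dt}\|U(t)\|^2=-2\|\sqrt d\,v(t)\|_0^2.
\end{equation}
The kernel of $\cA$ is spanned by the equilibrium $(0,1,-1/k,0)$, and it reduces $T$.

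We use the following theorem of Sz.-Nagy and Foia\c s, cf.\ \cite[Thm.~II.6.4 and \S\S~III.8--9]{SF10}. A contraction semigroup on a Hilbert space has a largest reducing subspace $\cX_u$ on which it is unitary. For $U\perp\cX_u$, the function $\langle T(s)U,U\rangle$, $s\ge0$, extended to $s<0$ by conjugate symmetry, is the Fourier transform of an absolutely continuous measure.

\begin{lemma}\label{unitary}
If $d\not\equiv0$, then $\cX_u=\ker\cA$. In particular, $0$ is the only eigenvalue of $\cA$ on $i\R$.
\end{lemma}

\begin{proof}
It suffices to consider $U\in\cX_u\cap D(\cA^\infty)$. Let $d>0$ a.e.\ on the open set $\Gamma'\neq\emptyset$. By \eqref{energy}, the last component of $T(t)U$ vanishes on $\R\times\Gamma'$. Therefore the orbit $(\phi,p,\delta,v)$ of $\cA U$ satisfies $\delta=v=0$ there, and so $\gamma p=0$ and $\partial_\nu p=\dot v=0$ there.

Extend $p$ by zero to a small ball centred on $\Gamma'$. This gives a solution of the wave equation that vanishes on an open set for all times, so $p=0$ by Holmgren's theorem. Then $\phi$ is harmonic and constant in time. Hence $\dot\delta=v=\partial_\nu\phi$ is constant in time, and it vanishes because $\delta$ is bounded. It follows that $\phi=0$ and $\delta=0$, that is, $\cA U=0$. Finally, by \eqref{energy} an eigenvector for an imaginary eigenvalue satisfies $dv=0$, and so it belongs to $\cX_u$.
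\end{proof}

We define $\cX_s$ to be $\ker\cA$ if $d\not\equiv0$, and the singular spectral subspace of $\cA$ if $d\equiv0$. The orthogonal projection onto $\cX_s$ is denoted by $\Pi$. It commutes with $T$.

\bigskip
As a substitute for spectral projections we use filters in time. Let $D_t:=-i\partial_t$ and $\check\chi(t):=\frac1{2\pi}\int e^{it\lambda}\chi(\lambda)\dd\lambda$. A function $u$ on $\R$ with values in a Banach space is \emph{band-limited} to a compact set $I$ if it is continuous, has polynomial growth, and its Fourier transform is supported in $I$. If $M(\lambda)$ is operator-valued and smooth near $I$, we put $M(D_t)u:=(\kappa M)^\vee*u$, where the cutoff $\kappa$ equals $1$ near $I$. This calculus is multiplicative, and
\begin{equation}\label{Mt}
M(D_t)(tu)=tM(D_t)u-iM'(D_t)u.
\end{equation}
The kernel of $M(D_t)$ is a Schwartz function. Hence $M(D_t)$ preserves boundedness, square integrability, rapid decay at $-\infty$, and the property of being $o(t^{-\alpha})$ at $+\infty$, $\alpha\ge0$. Square integrable band-limited functions tend to zero at infinity.

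For $U\in\cX$ and $\chi\in C_c^\infty(\R)$ let
$$U_\chi(t):=\int_0^\infty\check\chi(t-s)T(s)U\dd s,\qquad t\in\R.$$
As a function with values in $D(\cA)$, it is bounded, band-limited to $\supp\chi$, and rapidly decreasing at $-\infty$. An integration by parts shows that
\begin{equation}\label{forced}
\dot U_\chi=\cA U_\chi+\check\chi(t)U.
\end{equation}

\begin{lemma}\label{measure}
For each $U\in\cX$ there is a finite positive measure $\mu_U$ on $\R$ with
$$\lim_{t\to\infty}\langle T(t+s)U,T(t)U\rangle=\int e^{is\lambda}\dd\mu_U(\lambda),\qquad s\in\R.$$
It is absolutely continuous if $U\perp\cX_s$. For all $\chi\in C_c^\infty(\R)$,
\begin{equation}\label{filter}
\lim_{t\to\infty}\|U_\chi(t)\|^2=\int|\chi|^2\dd\mu_U,\qquad
\lim_{t\to\infty}\|T(t)U-U_\chi(t)\|^2=\int|1-\chi|^2\dd\mu_U.
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be the last component of $T(\cdot)U$. Polarizing \eqref{energy}, we see that for $s\ge0$ the limit exists and equals
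$$\langle T(s)U,U\rangle-2\int_0^\infty\langle\sqrt d\,v(r+s),\sqrt d\,v(r)\rangle\dd r.$$
The limit at $-s$ is its conjugate. The resulting function is continuous and positive definite, so Bochner's theorem gives $\mu_U$. If $d\equiv0$, it is the spectral measure of $-i\cA$ at $U$.

Let $d\not\equiv0$ and $U\perp\cX_s$. The integral above is the autocorrelation of a square integrable function, hence the Fourier transform of an integrable one. So $\mu_U$ is absolutely continuous by Lemma~\ref{unitary} and the theorem quoted before it. To obtain \eqref{filter}, write $U_\chi(t)=\int_{-\infty}^t\check\chi(r)T(t-r)U\dd r$, expand the squares, and use dominated convergence.
\end{proof}

We now eliminate the gas. Let $\Delta_N$ be the Neumann Laplacian, and let $N_0$ be the discrete set of all real $\lambda$ such that $\lambda^2$ is an eigenvalue of $-\Delta_N$. Note that $0\in N_0$. For $\lambda\in\R\setminus N_0$, and for $\lambda=i$, let $\cP(\lambda)w$ be the solution of $(\Delta+\lambda^2)u=0$, $\partial_\nu u=w$, and let $\Lambda(\lambda):=\gamma\cP(\lambda)$.

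It is classical that $\cP(i)$ is bounded from $H^s$ to $H^{s+3/2}(\Omega)$ for $s\ge-3/2$. Moreover, $\Lambda(i)$ is a self-adjoint classical pseudodifferential operator of order $-1$ with the same principal symbol as $Q$, cf.\ \cite{LM72} and \cite[Chapt.~7]{Ta11}. Since
\begin{equation}\label{poisson}
\cP(\lambda)=\cP(i)+(1+\lambda^2)(-\Delta_N-\lambda^2)^{-1}\cP(i),
\end{equation}
elliptic regularity and, for $s=-2$, duality give
\begin{equation}\label{Lambda}
\Lambda(\lambda)=Q+\Lambda_1(\lambda),\qquad\Lambda_1(\lambda)\in\cL(H^s,H^{s+2}),\quad s=0,-1,-2,
\end{equation}
with smooth dependence on $\lambda\in\R\setminus N_0$. We introduce the operators
$$Z(\lambda):=q(\lambda)+d+i\lambda\Lambda(\lambda),\qquad\text{where}\quad q(\lambda):=\frac{im(\lambda^2-\omega^2)}\lambda,$$
$$\cE(\lambda)w:=\big(\cP(\lambda)w,\ i\lambda\cP(\lambda)w,\ w/(i\lambda),\ w\big).$$
Then $\cE(\lambda)$ maps $H^0$ to $D(\cA)$, and
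\begin{equation}\label{lift}
(i\lambda-\cA)\cE(\lambda)w=\big(0,0,0,m^{-1}Z(\lambda)w\big).
\end{equation}
In particular, $Z(\lambda)$ is injective on $H^0$ unless $i\lambda$ is an eigenvalue of $\cA$.

We call $U\in\cX$ \emph{smooth} if its four components are $C^\infty$ on $\overline\Omega$ or $\Gamma$. No compatibility condition is required, and smooth vectors are dense.

\begin{lemma}\label{reduction}
Let $U\in\cX$ and $\chi\in C_c^\infty(\R\setminus N_0)$, and let $v$ be the last component of $U_\chi$. Then $\sqrt d\,v\in L^2(H^0)$, and
$$U_\chi-\cE(D_t)v\qquad\text{and}\qquad g:=Z(D_t)v$$
are Schwartz functions with values in $\cX$ and $H^0$, respectively. If {\rm(A$_3$)} holds and $U$ is smooth, then $g$ is a Schwartz function with values in $H^1$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{energy} and Young's inequality. For $U=(\phi_0,p_0,\delta_0,v_0)$ put
$$\cR(\lambda)U:=\big(\psi,\ i\lambda\psi-\phi_0,\ \delta_0/(i\lambda),\ 0\big),\qquad\psi:=(-\Delta_N-\lambda^2)^{-1}(p_0+i\lambda\phi_0).$$
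This does not depend on the representative of $\phi_0$, and $\cR$ is smooth with values in $\cL(\cX,D(\cA))$. One checks that
$$(i\lambda-\cA)\cR(\lambda)U=U-(0,0,0,g_0(\lambda)/m),\qquad g_0:=mv_0-\gamma(i\lambda\psi-\phi_0)-\frac{k\delta_0}{i\lambda}.$$
As $\lambda\notin N_0$, a vector $Y\in D(\cA)$ is determined by its last component $Y_4$ and the first three components of $(i\lambda-\cA)Y$. Hence $Y=\cE(\lambda)Y_4+\cR(\lambda)(i\lambda-\cA)Y$. With \eqref{forced} this gives $U_\chi=\cE(D_t)v+(\chi\cR U)^\vee$. Applying $\partial_t-\cA$ and using \eqref{lift}, we find $g=(\chi g_0)^\vee$. Under the additional hypotheses, $g_0$ is smooth with values in $H^1$.
\end{proof}

\section{Regularity along the boundary}

From now until the end of Section~5 we assume (A$_3$). Since $d\ge0$, Taylor's formula gives
\begin{equation}\label{glaeser}
|\nabla d|\le C\sqrt d.
\end{equation}
Let $\Gamma_*:=\{\nabla\omega\ne0\}$, and let $\Sigma:=\omega(\Gamma\setminus\Gamma_*)$ be the set of critical values of $\omega$. It is compact, and it is a null set by Sard's theorem. Put
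$$N:=N_0\cup\Sigma\cup(-\Sigma)\cup\{\lambda\in\R: i\lambda\text{ is an eigenvalue of }\cA\}.$$
The last set is countable, so $N$ is a null set. It is symmetric because $\cA$ commutes with complex conjugation.

Fix $0<\lambda_0\notin N$ and an interval $I_0=[\lambda_0-r,\lambda_0+r]$, $0<r\le1$, disjoint from $N_0\cup\Sigma$. The set $K:=\omega^{-1}(I_0)$ is a compact, possibly empty, subset of $\Gamma_*$. Choose a real $\zeta\in C_c^\infty(\Gamma_*)$ equal to $1$ near $K$. In this section $U$ is smooth,
\begin{equation}\label{window}
\supp\chi\subset[\lambda_0-\eta,\lambda_0+\eta]\qquad\text{for some }0<\eta\le r/4,
\end{equation}
and $v,g$ are as in Lemma~\ref{reduction}. All multipliers $M(D_t)$ with symbols defined on $I_0$ are formed with one cutoff $\kappa$, independent of $\eta$.

We expect $v$ to oscillate like $e^{it\omega}$, so that $\|v(t)\|_1$ may grow like $t$. Our aim is to show that $e^{-it\omega}v(t)$ behaves much better. We begin with a crude bound.

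\begin{lemma}\label{crude}
As a function with values in $H^1$, $v$ is band-limited and rapidly decreasing at $-\infty$.
\end{lemma}

\begin{proof}
The function $x:=(iD_t)^{-1}v$ solves $m\ddot x+d\dot x+kx=g_1$, where $g_1:=g-iD_t\Lambda(D_t)v$. Since $\Lambda$ gains one derivative, $g_1$ is continuous, bounded, and rapidly decreasing at $-\infty$ with values in $H^1$. By variation of constants,
$$v(t)=\int_{-\infty}^tE(t-s)g_1(s)\dd s,$$
where $E(t,z)$ is the velocity of the unforced oscillator at $z$ with initial values $x=0$, $\dot x=1/m$. The energy of each oscillator is nonincreasing. Hence $|E|\le C$ for $t\ge0$, and differentiating the oscillator equation in $z$ gives $|\nabla E|\le C(1+t)$. The claim follows.
\end{proof}

We call $(X,\sigma)$ \emph{admissible} if $X$ is a smooth real vector field on $\Gamma$, $\sigma\in\{0,1\}$, and $X\omega=\sigma$ near $K$. An example is $(X_0,1)$ with $X_0:=\zeta|\nabla\omega|^{-2}\nabla\omega$.

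\begin{lemma}\label{commute}
Let $(X,\sigma)$ be admissible and $w:=(X-i\sigma t)v$. Then
$$h:=Z(D_t)w=h_0+B(D_t)v,$$
where $h_0\in L^2(H^0)$ is bounded, and $B\in C^\infty(I_0;\cL(H^{-1},H^0))$ does not depend on $U,\chi,\eta$. Moreover, with a constant $c_0$ depending only on $m$,
\begin{equation}\label{wbound}
\|w(t)\|_0\le C+c_0\int_0^t\|h(s)\|_0\dd s,\qquad t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{crude}, $w$ is band-limited with values in $H^0$. By \eqref{Mt},
$$h=(X-i\sigma t)g-\big([X,Z]+\sigma Z'\big)(D_t)v.$$
Write $q=(\lambda-\omega)\tilde q$, where $\tilde q=im(\lambda+\omega)/\lambda$ has no zeros. Then
$$(X+\sigma\partial_\lambda)q=\beta q,\qquad\beta:=\frac{(X+\sigma\partial_\lambda)\tilde q}{\tilde q}+\frac{\sigma-X\omega}{\lambda-\omega}.$$
The last numerator vanishes near $K$, and the last denominator has no zeros outside $K$. So $\beta$ is smooth on $I_0\times\Gamma$. Substituting $q=Z-d-i\lambda\Lambda$, we obtain the stated formula with
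\begin{align*}
B&:=i\lambda\beta\Lambda-i\lambda[X,\Lambda]-\sigma(i\lambda\Lambda)',\\
h_0&:=(X-i\sigma t)g-\beta(D_t)g-(Xd)v+\beta(D_t)(dv).
\end{align*}
The operator $[X,Q]$ has order $-1$, so the claim on $B$ follows from \eqref{Lambda}. The claim on $h_0$ follows from Lemma~\ref{reduction} and \eqref{glaeser}.

By \eqref{lift}, the function $W:=\cE(D_t)w$ solves $\dot W=\cA W+(0,0,0,h/m)$. Its last component is $w$, and $T$ is contractive. Duhamel's formula now gives \eqref{wbound}.
\end{proof}

We call a nonnegative function $a$ on $[1,\infty)$ \emph{slow} if $a(t)=o(t^{1/2})$ and $a(t)/t\in L^2(1,\infty)$. Constants and $\log t$ are slow. So is $\int_0^tf$ for $0\le f\in L^2(0,\infty)$, by the inequalities of Cauchy--Schwarz and Hardy.

\begin{prop}\label{key}
There is an $\eta>0$ such that, for all smooth $U$ and all $\chi$ as in \eqref{window},

{\rm(i)} $v\in L^2(H^{-1})$, and $\|v(t)\|_{-1}=o(t^{-1/2})$ as $t\to\infty$;

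{\rm(ii)} the function $\|e^{-it\omega}v(t)\|_1$ is slow.
\end{prop}

\begin{proof}
Let $w$ and $h$ belong to the pair $(X_0,1)$. For $R\ge1/\eta$ consider the weights
$$\varrho(t):=\frac1{1+|t|/R},\qquad\tau(t):=\frac{\varrho(t)}{\eta^{-1}+|t|},$$
and put $A:=\|\varrho v\|_{L^2(H^{-1})}$. This is finite because $v$ is bounded. Below, $C$ is independent of $R$, while $c_1,c_2,c_\varepsilon>0$ are independent of $R,\eta,\chi,U$.

Each of the two weights changes at most by the factor $(1+\eta|s|)^2$ under translation by $s$. Hence convolution with a kernel $F$ has norm at most
\begin{equation}\label{young}
\int\|F(s)\|(1+\eta|s|)^2\dd s
\end{equation}
in the corresponding weighted $L^2$ spaces. For $B(D_t)$, and for any other fixed symbol, this is bounded independently of $\eta$.

Since $\varrho$ decreases on $[0,\infty)$, \eqref{wbound} gives
$$\tau(t)\|w(t)\|_0\le C\tau(t)+\frac{c_0}t\int_0^t\varrho\|h\|_0\dd s,\qquad t>0.$$
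For $t<0$ the function $w$ is rapidly decreasing. Hardy's inequality and Lemma~\ref{commute} thus yield
\begin{equation}\label{step1}
\|\tau w\|_{L^2(H^0)}\le C+c_1A.
\end{equation}

Next, write $Z(\lambda)=Z(\lambda_0)+Z_1(\lambda)(\lambda-\lambda_0)$ with $Z_1$ smooth. Fix $\psi\in C_c^\infty(\R)$ with $\psi(x)=x$ on $[-2,2]$. By \eqref{window}, $D_t-\lambda_0$ acts on $w$ as convolution with $\eta^2e^{i\lambda_0s}\check\psi(\eta s)$. For this kernel \eqref{young} is a constant times $\eta$. Since $Z(D_t)w=h$ is bounded, we obtain
\begin{equation}\label{step2}
\|\tau Z(\lambda_0)w\|_{L^2(H^0)}\le C+c_2\eta\|\tau w\|_{L^2(H^0)}.
\end{equation}

The operator $Z(\lambda_0)$ is bounded and injective on $H^0$, and $H^0$ is compactly embedded in $H^{-1}$. Hence for each $\varepsilon>0$ there is a $c_\varepsilon$ such that
\begin{equation}\label{step3}
\|u\|_{-1}\le\varepsilon\|u\|_0+c_\varepsilon\|Z(\lambda_0)u\|_0,\qquad u\in H^0.
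\end{equation}
Indeed, otherwise there would be a bounded sequence in $H^0$ with $\|u_j\|_{-1}=1$ and $Z(\lambda_0)u_j\to0$, and a weak limit point would be a nonzero element of the kernel.

Finally, $itv=X_0v-w$ and the boundedness of $v$ in $H^0$ give
\begin{equation}\label{step4}
(\eta^{-1}+|t|)\|v(t)\|_{-1}\le C+\|w(t)\|_{-1}.
\end{equation}
Multiplying by $\tau$ and using \eqref{step1}--\eqref{step3}, we arrive at
$$A\le C+\|\tau w\|_{L^2(H^{-1})}\le C+(\varepsilon+c_\varepsilon c_2\eta)\,c_1A.$$
Choose first $\varepsilon$ and then $\eta$ so small that $(\varepsilon+c_\varepsilon c_2\eta)c_1\le1/2$. Then $A\le C$, and letting $R\to\infty$ shows that $v\in L^2(H^{-1})$.

Now $h\in L^2(H^0)$ for every admissible pair, so that $\|(X-i\sigma t)v\|_0$ is slow by \eqref{wbound}. With \eqref{step4} this completes the proof of (i). If $Y$ is any smooth real vector field and $Y':=Y-(Y\omega)X_0$, then $(Y',0)$ is admissible and
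$$e^{it\omega}Y(e^{-it\omega}v)=(Y\omega)(X_0-it)v+Y'v.$$
Letting $Y$ run through a finite family that spans each tangent space, we obtain (ii).
\end{proof}

\section{Asymptotic completeness and stability}

On $\Gamma_*$ we define
$$\theta:=\frac{\omega}{2m|\nabla\omega|},\qquad\Phi(t):=\omega t-\theta\log t,\qquad t\ge1.$$
For $f=(f_+,f_-)\in L^2(\Gamma_*)^2$, extended by zero to $\Gamma$, the \emph{free vibration} with profile $f$ is
$$\cF(t)f:=\Big(0,\ 0,\ \frac{e^{i\Phi}f_+-e^{-i\Phi}f_-}{i\omega},\ e^{i\Phi}f_++e^{-i\Phi}f_-\Big).$$
Each $\cF(t)$ is an isometry into $\cX$ for the norm $\|f\|^2:=2\int m(|f_+|^2+|f_-|^2)$. The space of profiles that actually occur will be governed by the closed subspace
$$\cY:=L^2(\Gamma_\infty)^2,\qquad\Gamma_\infty=\Gamma_*\cap\{d=0\}.$$

We first describe how $Q$ acts on oscillating functions. Fix a compact set $K_1\subset\Gamma_*$. Let $\cM$ be the class of families $a(t)$, $t\ge1$, of smooth functions supported in $K_1$ such that $\|a(t)\|_j=O(t^{j/2})$ for all $j\ge0$.

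\begin{lemma}\label{osc}
Let $u=e^{it\omega}a$ and $t\ge1$. If $a\in H^1$ is supported in $K_1$, then
\begin{equation}\label{osc1}
\|u\|_{-1}+\Big\|Qu-\frac u{t|\nabla\omega|}\Big\|_1\le\frac Ct\|a\|_1.
\end{equation}
If $a\in\cM$, then
\begin{equation}\label{osc2}
\|u\|_{-s}=O(t^{-s})\quad(0\le s\le2),\qquad\Big\|Qu-\frac u{t|\nabla\omega|}\Big\|_0=O(t^{-3/2}).
\end{equation}
\end{lemma}

\begin{proof}
Take a vector field $X$ with $X\omega=1$ near $K_1$. Then $itu=Xu-e^{it\omega}Xa$, which bounds the first term in \eqref{osc1}. If $a\in\cM$, then $a':=t^{-1/2}Xa\in\cM$ and
$$\|u\|_{-s}\le Ct^{-1}\|u\|_{1-s}+t^{-1/2}\|e^{it\omega}a'\|_{-s}.$$
Iterating this $2s$ times proves the first estimate in \eqref{osc2} for $s=1$, and then for $s=2$. The other values of $s$ follow by interpolation.

For the remaining estimates we may assume that $a$ is smooth, after slightly enlarging $K_1$. Let $b$ be smooth and positive on $\Gamma$ and equal to $|\nabla\omega|$ near $K_1$. Put $G:=Q^{-1}$, $a_1:=a/b$, $u_1:=u/b$ and $y:=(G-tb)u_1$. Then
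$$Qu-\frac u{t|\nabla\omega|}=-\frac1tQy.$$
Since $G^2=1-\Delta_\Gamma$, we have
\begin{equation}\label{square}
(G+tb)y=e^{it\omega}\big(a_1-\Delta_\Gamma a_1-2it\nabla\omega\cdot\nabla a_1-it(\Delta_\Gamma\omega)a_1\big)+t[b,G]u_1.
\end{equation}
The commutator $[b,G]$ has order zero, and
$$e^{it\omega}\Delta_\Gamma a_1=\operatorname{div}(e^{it\omega}\nabla a_1)-ite^{it\omega}\nabla\omega\cdot\nabla a_1.$$
So the right-hand side of \eqref{square} has the form $F_1+tF_0$ with $\|F_1\|_{-1}+\|F_0\|_0\le C\|a\|_1$.

As $G\ge0$, the inverse of $G+tb$ has norm $O(1/t)$ on $H^0$. The identity $G(G+tb)^{-1}=1-tb(G+tb)^{-1}$ then shows that this inverse has norm $O(1)$ from $H^0$ to $H^1$, and by duality from $H^{-1}$ to $H^0$. Hence $\|y\|_0\le C\|a\|_1$, which proves \eqref{osc1}.

If $a\in\cM$, the bracket in \eqref{square} belongs to $t^{3/2}\cM$. By the first part of \eqref{osc2}, the right-hand side is $O(t^{1/2})$ in $H^{-1}$. So is $Gy$, because $\|y\|_0=O(t^{1/2})$. Therefore $\|tby\|_{-1}=O(t^{1/2})$, and $\|t^{-1}Qy\|_0=O(t^{-3/2})$.
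\end{proof}

By \eqref{osc1} and density, $\cF(t)f$ converges weakly to zero for every $f$. We now show that filtered solutions approach free vibrations.

\begin{prop}\label{local}
In the situation of Proposition~\ref{key} there is an $f_+\in L^2(\Gamma_\infty)$ such that $\|U_\chi(t)-\cF(t)(f_+,0)\|\to0$ as $t\to\infty$.
\end{prop}

\begin{proof}
Let $\alpha(\lambda):=\lambda/(m(\lambda+\omega))$, so that $\alpha q=i(\lambda-\omega)$. Applying $\alpha(D_t)$ to the equation $Z(D_t)v=g$ gives
\begin{equation}\label{first}
i(D_t-\omega)v=\alpha(D_t)\big(g-dv-iD_t\Lambda(D_t)v\big).
\end{equation}
By Lemma~\ref{reduction} and Proposition~\ref{key}(i), it follows that $(D_t-\omega)v\in L^2(H^0)$. In particular, this function tends to zero. The symbols $(1-\zeta)/(\lambda-\omega)$ and $(\lambda^{-1}-\omega^{-1})/(\lambda-\omega)$ are smooth on $I_0\times\Gamma$. Hence $(1-\zeta)v$ and $D_t^{-1}v-v/\omega$ tend to zero in $H^0$. Also $\|v(t)\|_{-1/2}\to0$ by interpolation, so the first two components of $\cE(D_t)v$ tend to zero. With $u:=\zeta v$, Lemma~\ref{reduction} now gives
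$$\big\|U_\chi(t)-\big(0,0,u(t)/(i\omega),u(t)\big)\big\|\to0.$$
It remains to prove that $y:=e^{-i\Phi}u$ converges in $H^0$ to a function vanishing on $\{d>0\}$. Note that $\|y(t)\|_1$ is slow by Proposition~\ref{key}(ii).

We have $\lambda\alpha(\lambda)=\omega/(2m)+\alpha_1(\lambda)(\lambda-\omega)$ with $\alpha_1$ smooth. Therefore
\begin{align*}
&D_t\alpha(D_t)\Lambda(D_t)v-\frac\omega{2m}Qv\\
&\qquad=\alpha_1(D_t)\big(Q(D_t-\omega)v+[Q,\omega]v\big)+D_t\alpha(D_t)\Lambda_1(D_t)v.
\end{align*}
The right-hand side lies in $L^2(H^1)$, because $v\in L^2(H^{-1})$ and $[Q,\omega]$ and $\Lambda_1$ gain two derivatives. For the same reason $[Q,\zeta]v\in L^2(H^1)$. By \eqref{osc1} and Proposition~\ref{key}(ii), the function $Qu-u/(t|\nabla\omega|)$ lies in $L^2(1,\infty;H^1)$. Multiplying \eqref{first} by $\zeta$, we thus obtain
\begin{equation}\label{ode}
\dot u=i\Big(\omega-\frac\theta t\Big)u+\sqrt d\,h_1+h_2,\qquad h_1\in L^2(1,\infty;H^0),\quad h_2\in L^2(1,\infty;H^1).
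\end{equation}

For $t\ge s\ge1$ put $\psi(t):=e^{-(t-s)d}y(s)$ and $\xi:=y-\psi$. Then $\xi(s)=0$, and \eqref{ode} gives
\begin{equation}\label{cauchy}
\frac12\frac{\mathrm d}{\mathrm dt}\|\xi\|_0^2\le\|h_1\|_0\|\sqrt d\,\xi\|_0+\|h_2\|_1\|e^{i\Phi}\xi\|_{-1}+\|\sqrt d\,y\|_0\|\sqrt d\,\psi\|_0.
\end{equation}
In each of these three products, the first factor is a function in $L^2(1,\infty)$ that does not depend on $s$. We claim that the second factor is bounded in $L^2(s,\infty)$ uniformly in $s$.

For $\sqrt d\,\psi$ and $\sqrt d\,\xi$ this follows from $\int_s^\infty\|\sqrt d\,\psi\|_0^2\dd t\le\|y(s)\|_0^2/2$. For the middle term, \eqref{osc1} and \eqref{glaeser} give
$$\|e^{i\Phi}\xi\|_{-1}\le\frac Ct\big(\|y(t)\|_1+\|y(s)\|_1+\log t\big)+C\|\sqrt d\,\psi(t)\|_0.$$
Since $\|y\|_1$ is slow and $\int_s^\infty t^{-2}\|y(s)\|_1^2\dd t=\|y(s)\|_1^2/s$, the claim follows.

Integrating \eqref{cauchy}, we find that $\varepsilon(s):=\sup_{t\ge s}\|\xi(t)\|_0$ tends to zero as $s\to\infty$. For fixed $s$ we have $\psi(t)\to\one_{\{d=0\}}y(s)$, and so
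$$\limsup_{t\to\infty}\|y(t)-\one_{\{d=0\}}y(s)\|_0\le\varepsilon(s).$$
Thus $y(t)$ satisfies the Cauchy criterion, and its limit vanishes on $\{d>0\}$.
\end{proof}

Conversely, free vibrations are followed by solutions. The proof is a version of Cook's method.

\begin{prop}\label{cook}
For all $f\in C_c^\infty(\Gamma_*)$ and $\varepsilon>0$ there is a $U\in\cX$ with
$$\limsup_{t\to\infty}\|T(t)U-\cF(t)(\one_{\{d=0\}}f,0)\|\le\varepsilon.$$
\end{prop}

\begin{proof}
Let $y:=e^{i\Phi-td}f/(i\omega)$. Each derivative of order $j$ of $e^{-td}$ on $\Gamma$ is a sum of terms $e^{-td}\prod_l(t\partial^{\beta_l}d)$ with $\sum|\beta_l|=j$. By \eqref{glaeser} these are $O(t^{j/2})$. Hence $y$ and all its time derivatives belong to $e^{it\omega}\cM$, with $K_1=\supp f$. Put
$$V:=\big(\cP(i)\dot y,\ \cP(i)\ddot y,\ y,\ \dot y\big)\in D(\cA).$$
By \eqref{osc2} and dominated convergence, $\|V(t)-\cF(t)(\one_{\{d=0\}}f,0)\|\to0$. Moreover,
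$$\dot V-\cA V=\big(0,\ \cP(i)(\partial_t^3y-\dot y),\ 0,\ F/m\big),\qquad F:=m\ddot y+d\dot y+ky+\Lambda(i)\ddot y.$$
The second component is $O(t^{-3/2})$ in $L^2(\Omega)$, by \eqref{osc2} with $s=3/2$. By \eqref{osc2} again, $\Lambda(i)\ddot y=\ddot y/(t|\nabla\omega|)+O(t^{-3/2})$ in $H^0$. Pointwise we have
$$\ddot y=\Big(-\omega^2+\frac{2\omega\theta}t+O(d)+O(t^{-2})\Big)y.$$
Since $2m\omega\theta=\omega^2/|\nabla\omega|$, the terms of order $1/t$ in $F$ cancel. Thus $F=F_0+F_1$ with $|F_0|\le Cd|y|$ and $\|F_1\|_0=O(t^{-3/2})$.

For $t\ge s$ let $Y(t):=V(t)-T(t-s)V(s)$, with last component $Y_4$. Then
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\|Y\|^2&\le-\|\sqrt d\,Y_4\|_0^2+C\|\sqrt d\,y\|_0\|\sqrt d\,Y_4\|_0+Ct^{-3/2}\|Y\|\\
&\le C\|\sqrt d\,y\|_0^2+Ct^{-3/2}\|Y\|.
\end{align*}
Both $\|\sqrt d\,y\|_0^2$ and $t^{-3/2}$ are integrable on $(1,\infty)$, and $Y(s)=0$. Hence $\sup_{t\ge s}\|Y(t)\|\le\varepsilon$ for large $s$, and we can take $U:=T(-s)V(s)$.
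\end{proof}

We can now prove our main result.

\begin{theo}\label{main}
Let {\rm(A$_1$)--(A$_3$)} hold. For every $U\in\cX$ there is a unique $SU\in\cY$ such that
\begin{equation}\label{asym}
\lim_{t\to\infty}\big\|T(t)U-T(t)\Pi U-\cF(t)SU\big\|=0.
\end{equation}
The map $S:\cX\to\cY$ is a linear contraction with dense range. It vanishes on $\cX_s$ and satisfies
\begin{equation}\label{inter}
ST(s)=\begin{pmatrix}e^{is\omega}&0\\0&e^{-is\omega}\end{pmatrix}S,\qquad s\in\R.
\end{equation}
If $d\equiv0$, then $S$ is unitary from $\cX_s^\perp$ onto $\cY$.
\end{theo}

\begin{proof}
Call a function $u:[1,\infty)\to\cX$ \emph{asymptotically free} if $u(t)-\cF(t)f\to0$ for some $f\in\cY$. Since the $\cF(t)$ are isometries, $f$ is unique, and these functions form a linear space that is closed for the seminorm $\limsup_{t\to\infty}\|u(t)\|$.

By Proposition~\ref{local} and complex conjugation, each $\lambda_0\notin N$ has an open neighbourhood such that $U_\chi$ is asymptotically free whenever $U$ is smooth and $\chi$ is supported in it. Let $O\supset\R\setminus N$ be the union of these neighbourhoods. We use a partition of unity, the bound $\|U_\chi(t)\|\le\|\check\chi\|_{L^1}\|U\|$ and the density of smooth vectors. This shows that $U_\chi$ is asymptotically free for all $U\in\cX$ and all $\chi\in C_c^\infty(O)$. By \eqref{filter}, we conclude that
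\begin{equation}\label{crit}
\mu_U(N)=0\quad\Longrightarrow\quad T(\cdot)U\text{ is asymptotically free}.
\end{equation}
Since $N$ is a null set, Lemma~\ref{measure} shows that this applies to $(1-\Pi)U$. This proves \eqref{asym}. It also shows that $S$ is linear and that $\|SU\|=\lim_{t\to\infty}\|T(t)(1-\Pi)U\|$. So $S$ is a contraction, it vanishes on $\cX_s$, and it is isometric on $\cX_s^\perp$ if $d\equiv0$.

By dominated convergence,
$$\cF(t+s)f-\cF(t)(e^{is\omega}f_+,e^{-is\omega}f_-)\to0\qquad\text{as }t\to\infty.$$
This gives \eqref{inter}. It also shows that, if $T(t)U-\cF(t)f\to0$, then
$$\int e^{is\lambda}\dd\mu_U=2\int_{\Gamma_*}m\big(e^{is\omega}|f_+|^2+e^{-is\omega}|f_-|^2\big).$$
As $\omega$ is a submersion on $\Gamma_*$, we obtain
\begin{equation}\label{conv}
T(\cdot)U\text{ is asymptotically free}\quad\Longrightarrow\quad\mu_U\text{ is absolutely continuous}.
\end{equation}

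It remains to consider the range. By Proposition~\ref{cook} and complex conjugation, for each $f\in\cY$ and $\varepsilon>0$ there is a $U_\varepsilon$ with $\limsup\|T(t)U_\varepsilon-\cF(t)f\|\le\varepsilon$. If $d\not\equiv0$, then $T(t)\Pi U_\varepsilon=\Pi U_\varepsilon$, and $\cF(t)\to0$ weakly. Hence \eqref{asym} gives $\|\Pi U_\varepsilon\|^2+\|SU_\varepsilon-f\|^2\le\varepsilon^2$, so the range is dense. If $d\equiv0$, then $T$ is unitary, and so $U_\varepsilon$ converges as $\varepsilon\to0$ to some $U$ with $T(t)U-\cF(t)f\to0$. By \eqref{conv} we have $\Pi U=0$, and therefore $SU=f$.
\end{proof}

We say that (ABC) is \emph{strongly stable} if every orbit converges in $\cX$ to an element of $\ker\cA$.

\begin{cor}\label{stab}
Let {\rm(A$_1$)--(A$_3$)} hold.

{\rm(i)} If $d\not\equiv0$, then {\rm(ABC)} is strongly stable if and only if $\nabla\omega=0$ a.e.\ on $\{d=0\}$. Otherwise, the initial data with convergent orbits form a proper closed subspace of $\cX$.

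{\rm(ii)} For any $d$, all forward orbits are relatively compact if and only if $\nabla\omega=0$ a.e.\ on $\{d=0\}$.
\end{cor}

\begin{proof}
The condition means that $\cY=\{0\}$. If it fails, then $S\ne0$. For $SU\ne0$, the orbit of $(1-\Pi)U$ converges weakly to zero while its norm has a positive limit. Hence the orbit of $U$ is not relatively compact. If $d\not\equiv0$ and $SU=0$, then $T(t)U\to\Pi U$. This proves (i), and leaves only the case $d\equiv0$, $\cY=\{0\}$ of (ii).

In that case $\omega$ is locally constant, so $N$ is countable. By \eqref{crit}, a vector with continuous spectral measure has an asymptotically free orbit, and so it is zero. Thus $\cX$ has an orthonormal basis of eigenvectors, and all orbits are almost periodic.
\end{proof}

\begin{exa}
Let $\Omega$ be the unit ball, $m=1$ and $k(z)=2+\varepsilon z_1$ with $|\varepsilon|\le1$. Let $d\ge0$ be smooth and vanish exactly on a small closed cap. Then (ABC) is strongly stable for $\varepsilon=0$, and for no other value of $\varepsilon$. By Lemma~\ref{unitary}, there is never a nonzero imaginary eigenvalue. By Theorem~\ref{main}, the gas comes to rest in every case, and the surviving energy stays in the cap.
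\end{exa}

\section{The special case of $d=0$}

In this section $\cA$ is skew-adjoint, $\Gamma_\infty=\Gamma_*$, and $\cX_s^\perp$ is the absolutely continuous subspace.

\begin{theo}\label{spec}
Let {\rm(A$_1$)--(A$_3$)} hold with $d\equiv0$.

{\rm(i)} The absolutely continuous part of $\cA$ is unitarily equivalent to multiplication by $(i\omega,-i\omega)$ on $L^2(\Gamma_*)^2$. If $\Gamma$ is connected and $\omega$ is not constant, its spectrum is $\pm i[\min\omega,\max\omega]$.

{\rm(ii)} The singular continuous spectrum is contained in $\pm i\Sigma$.

{\rm(iii)} Each compact set disjoint from $\pm i\Sigma$ contains only finitely many eigenvalues, counted with multiplicity.

In particular, suppose that $\Sigma$ is countable, as it is for a Morse function $\omega$. Then every finite energy solution is the sum of an almost periodic solution, a free vibration, and a term that tends to zero in energy.
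\end{theo}

\begin{proof}
Assertion (i) follows from Theorem~\ref{main}, since $\omega(\Gamma_*)\supset\omega(\Gamma)\setminus\Sigma$ and $\Sigma$ is a null set. By \eqref{crit} and \eqref{conv}, the singular part of $\cA$ is carried by $iN$. Since $N$ differs from $\pm\Sigma$ by a countable set, we obtain (ii) and the final assertion.

We prove (iii) by a virial argument, as in \cite{Mo81}. Suppose that $U_j=(\phi_j,p_j,\delta_j,v_j)$ are orthonormal, $\cA U_j=i\lambda_jU_j$, and $\lambda_j\to\lambda_0\notin\pm\Sigma$. Then $U_j\to0$ weakly, and $p_j$ is bounded in $H^1(\Omega)$. Hence $p_j\to0$ in $L^2(\Omega)$ and $\gamma p_j\to0$ in $H^0$. The eigenvalue equation gives $v_j=i\lambda_j\delta_j$ and
$$-\Delta p_j=\lambda_j^2p_j,\qquad\partial_\nu p_j=-\lambda_j^2\delta_j,\qquad(k-\lambda_j^2m)\delta_j=-\gamma p_j.$$
With $q_0:=k-\lambda_0^2m$, it follows that $q_0\delta_j\to0$. For the bounded self-adjoint operators $M_j:=k-\lambda_j^2m-\lambda_j^2\Lambda(i)$ we also get
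$$M_j\delta_j=-(1+\lambda_j^2)\gamma(1-\Delta_N)^{-1}p_j\to0\qquad\text{in }H^1.$$

Let $X:=\nabla q_0$, and let $\Theta_s$ be composition with the flow of $X$. The commutator $[X,M_j]$ is bounded on $H^0$, and $[\Theta_s,M_j]=\int_0^s\Theta_r[X,M_j]\Theta_{s-r}\dd r$. Dividing the identity
$$\langle[\Theta_s,M_j]\delta_j,\delta_j\rangle=\langle(\Theta_s-1)M_j\delta_j,\delta_j\rangle-\langle\delta_j,(\Theta_s^*-1)M_j\delta_j\rangle$$
by $s$ and letting $s\to0$, we obtain
$$|\langle[X,M_j]\delta_j,\delta_j\rangle|\le C\|M_j\delta_j\|_1\to0.$$
Since $[X,\Lambda(i)]$ is compact, this implies that $\int|\nabla q_0|^2|\delta_j|^2\to0$. But $q_0^2+|\nabla q_0|^2>0$ on $\Gamma$, because $\lambda_0\notin\pm\Sigma$. So $\delta_j\to0$ and $v_j\to0$. As $\Delta\phi_j=i\lambda_jp_j\to0$ and $\partial_\nu\phi_j=v_j$, also $\nabla\phi_j\to0$. This contradicts $\|U_j\|=1$.
\end{proof}

By (iii), the null set $N$ is closed. Hence the vectors $U$ in the next statement are dense in the absolutely continuous subspace.

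\begin{prop}
Let $d\equiv0$ and $U=\chi(-i\cA)U'$, where $U'$ is smooth and $\chi\in C_c^\infty(\R\setminus N)$. If $SU=(f_+,f_-)$, then the orbit of $U$ satisfies
$$\lim_{t\to\infty}t\int_\Omega\big(|\nabla\phi(t)|^2+|p(t)|^2\big)=\int_{\Gamma_*}\frac{|f_+|^2+|f_-|^2}{|\nabla\omega|}.$$
\end{prop}

\begin{proof}
Let $v$ be the last component of $U'_\chi$. Up to terms that decrease rapidly at $+\infty$, we have $T(t)U=U'_\chi(t)=\cE(D_t)v$. Split $\chi$ into finitely many pieces to which Proposition~\ref{key}, or its complex conjugate, applies. Then $\|v\|_{-1}=o(t^{-1/2})$, and $v=u_++u_-+u_0$, where $u_\pm$ are supported in a fixed compact subset of $\Gamma_*$ and
$$\|e^{\mp it\omega}u_\pm\|_1=o(t^{1/2}),\qquad\|u_0\|_0=o(t^{-1/2}).$$
Here $u_0$ collects the terms with the factor $1-\zeta$, and its bound follows from \eqref{first} with $d\equiv0$.

By \eqref{poisson}, $p$ is $o(t^{-1/2})$ in $L^2(\Omega)$, and $\nabla(\phi-\cP(i)v)$ is $o(t^{-1/2})$ in $L^2(\Omega)$. Put $u:=u_++u_-$. Green's formula, \eqref{Lambda} and \eqref{osc1} give
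\begin{align*}
\|\nabla\cP(i)v\|_{L^2(\Omega)}^2&=\langle\Lambda(i)v,v\rangle+o(1/t)=\langle Qu,u\rangle+o(1/t)\\
&=\frac1t\int_{\Gamma_*}\frac{|u|^2}{|\nabla\omega|}+o(1/t).
\end{align*}
Finally, $u-e^{i\Phi}f_+-e^{-i\Phi}f_-\to0$ in $H^0$ by Theorem~\ref{main}. The mixed term $\int e^{2i\Phi}f_+\overline{f_-}/|\nabla\omega|$ tends to zero by \eqref{osc1} and density.
\end{proof}

Eigenvalues inside the absolutely continuous spectrum cannot be excluded.

\begin{exa}
Let $\Omega$ be the unit disc and $\lambda>0$ a zero of the Bessel function $J_0$. In polar coordinates put $p:=J_0(\lambda r)+\varepsilon J_1(\lambda r)\cos\vartheta$. For small $\varepsilon>0$ the function $\partial_\nu p$ has no zeros, and we can take $m:=1$ and $k:=\lambda^2(1+p/\partial_\nu p)>0$. Then $p$ is the second component of an eigenvector with eigenvalue $i\lambda$. Since $\gamma p=\varepsilon J_1(\lambda)\cos\vartheta$, the number $\lambda$ is a regular value of $\omega$ strictly between $\min\omega$ and $\max\omega$.
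\end{exa}

\section{Non-smooth coefficients}

We now drop (A$_3$). The results of Section~2 remain available, and they have the following consequence.

\begin{lemma}\label{fred}
Suppose that $\lambda_0\in\R\setminus N_0$, that $i\lambda_0$ is not an eigenvalue of $\cA$, and that $\operatorname{ess\,inf}|q(\lambda_0)+d|>0$. Then $\lambda_0\notin\supp\mu_U$ for all $U\in\cX$.
\end{lemma}

\begin{proof}
The operator $Z(\lambda_0)$ is injective, and it is a compact perturbation of an invertible operator. So $Z(\lambda)$ is invertible near $\lambda_0$. If $\chi$ is supported near $\lambda_0$, then $v=Z^{-1}(D_t)g$ in Lemma~\ref{reduction} is a Schwartz function, and so is $U_\chi$. The claim follows from \eqref{filter}.
\end{proof}

The stability criterion holds for the usual localized dampings, such as the indicator function of an open set with smooth boundary.

\begin{theo}
Let $m,k$ be smooth, and let $\Gamma_0\subset\Gamma$ be open and not dense. Suppose that $d\in L^\infty(\Gamma)$ is nonnegative, vanishes on $\Gamma_0$, and has a positive lower bound on each compact subset of $\Gamma\setminus\overline{\Gamma_0}$. Then {\rm(ABC)} is strongly stable if and only if $\omega$ is locally constant on $\Gamma_0$.
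\end{theo}

\begin{proof}
Suppose that $\omega$ is locally constant on $\Gamma_0$. Then $\omega(\overline{\Gamma_0})\subset\Sigma$. Let $\lambda_0\notin N$, with $N$ as in Section~3. The imaginary function $q(\lambda_0)$ is bounded away from zero near $\overline{\Gamma_0}$, and the real function $d$ is bounded away from zero elsewhere. By Lemma~\ref{fred}, each $\mu_U$ is carried by the null set $N$. For $U\perp\ker\cA$, Lemma~\ref{measure} now gives $\mu_U=0$, that is, $T(t)U\to0$.

Otherwise, take $0\ne f\in C_c^\infty(\Gamma_0\cap\Gamma_*)$ and construct $V$ as in Proposition~\ref{cook} for the undamped problem. Its last component is supported in $\Gamma_0$. Hence $\dot V-\cA V=O(t^{-3/2})$ also holds for the given $d$. So there are orbits that eventually stay arbitrarily close to $\cF(t)(f,0)$. This function has constant nonzero norm and converges weakly to zero, so such orbits cannot converge.
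\end{proof}

Some regularity of the stiffness is indispensable in Theorem~\ref{main}. The following proof adapts category arguments of B. Simon \cite{Si95} and of A. Avila and D. Damanik \cite{AD05}.

\begin{prop}
Fix $m$ and $d$ as in {\rm(A$_2$)}. For all $k$ in a dense $G_\delta$ subset of $\{k\in C(\Gamma):k>0\}$ the following holds. If $d\not\equiv0$, then {\rm(ABC)} is strongly stable. If $d\equiv0$, then $\cA$ has no absolutely continuous spectrum.
\end{prop}

\begin{proof}
We use $\sqrt k\,\delta$ as the third component of the state. Then the Hilbert space does not depend on $k$, and $k$ enters $\cA$ only through a bounded multiplication operator. Let $k_j\to k$ a.e., with uniform positive upper and lower bounds. By the Dyson--Phillips series, the corresponding groups converge strongly. The projections onto the kernels converge as well. For fixed $U$ put
$$F_U(k):=\begin{cases}\displaystyle\inf_{t\ge0}\|T(t)(1-\Pi)U\|&\text{if }d\not\equiv0,\\[2mm]
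\displaystyle\inf_{\varphi\in C_c(\R;[0,1])}\Big(\int\varphi\dd\lambda+\int(1-\varphi)\dd\mu_U\Big)&\text{if }d\equiv0.\end{cases}$$
Then $\limsup F_U(k_j)\le F_U(k)$. Moreover, $F_U(k)=0$ means that the orbit converges to $\Pi U$ in the first case, and that $\mu_U$ is singular in the second.

If $k/m$ takes only finitely many values, Lemma~\ref{fred} shows that all the measures $\mu_U$ are carried by a countable set. By Lemma~\ref{measure}, $F_U(k)=0$ in both cases. Given a continuous $k$ and $0<\varepsilon<\min k$, choose a function $k'$ of this kind with $\|k'-k\|_\infty<\varepsilon$. By Lusin's theorem, $k'$ is the a.e.\ limit of continuous functions $k_j$ with $\|k_j-k\|_\infty\le\varepsilon$. Hence the sets $\{F_U<1/l\}$ are dense, and they are open by semicontinuity. Intersecting them over all $l\in\mathbf N$ and all $U$ in a countable dense set proves the claim.
\end{proof}

We have not decided whether singular continuous spectrum can occur for smooth coefficients when $\Sigma$ is uncountable. Nor do we know a stability criterion for an arbitrary measurable $d$.

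\begin{thebibliography}{GNRS20}

\bibitem[AN15]{AN15} Z. Abbas and S. Nicaise, \emph{The multidimensional wave equation with generalized acoustic boundary conditions. I: Strong stability; II: Polynomial stability}, SIAM J. Control Optim. \textbf{53} (2015), 2558--2581 and 2582--2607.

\bibitem[AD05]{AD05} A. Avila and D. Damanik, \emph{Generic singular spectrum for ergodic Schr\"odinger operators}, Duke Math. J. \textbf{130} (2005), 393--400.

\bibitem[Be76]{Be76} J.T. Beale, \emph{Spectral properties of an acoustic boundary condition}, Indiana Univ. Math. J. \textbf{25} (1976), 895--917.

\bibitem[BR74]{BR74} J.T. Beale and S.I. Rosencrans, \emph{Acoustic boundary conditions}, Bull. Amer. Math. Soc. \textbf{80} (1974), 1276--1278.

\bibitem[Co20]{Co20} Y. Colin de Verdi\`ere, \emph{Spectral theory of pseudodifferential operators of degree $0$ and an application to forced linear waves}, Anal. PDE \textbf{13} (2020), 1521--1537.

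\bibitem[CS20]{CS20} Y. Colin de Verdi\`ere and L. Saint-Raymond, \emph{Attractors for two-dimensional waves with homogeneous Hamiltonians of degree $0$}, Comm. Pure Appl. Math. \textbf{73} (2020), 421--462.

\bibitem[Do64]{Do64} J.D. Dollard, \emph{Asymptotic convergence and the Coulomb interaction}, J. Math. Phys. \textbf{5} (1964), 729--738.

\bibitem[DZ19]{DZ19} S. Dyatlov and M. Zworski, \emph{Microlocal analysis of forced waves}, Pure Appl. Anal. \textbf{1} (2019), 359--384.

\bibitem[GGG03]{GGG03} C. Gal, G.R. Goldstein, and J.A. Goldstein, \emph{Oscillatory boundary conditions for acoustic wave equations}, J. Evol. Equ. \textbf{3} (2003), 623--635.

\bibitem[GNRS20]{GNRS20} E. Grenier, T.T. Nguyen, F. Rousset, and A. Soffer, \emph{Linear inviscid damping and enhanced viscous dissipation of shear flows by using the conjugate operator method}, J. Funct. Anal. \textbf{278} (2020), 108339.

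\bibitem[Li81]{Li81} J. Lighthill, \emph{Energy flow in the cochlea}, J. Fluid Mech. \textbf{106} (1981), 149--213.

\bibitem[LM72]{LM72} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications, Vol.~I}, Springer-Verlag 1972.

\bibitem[LL98]{LL98} W. Littman and B. Liu, \emph{On the spectral properties and stabilization of acoustic flow}, SIAM J. Appl. Math. \textbf{59} (1998), 17--34.

\bibitem[MI68]{MI68} P.M. Morse and K.U. Ingard, \emph{Theoretical Acoustics}, McGraw-Hill 1968.

\bibitem[Mo81]{Mo81} E. Mourre, \emph{Absence of singular continuous spectrum for certain self-adjoint operators}, Comm. Math. Phys. \textbf{78} (1981), 391--408.

\bibitem[Mu06]{Mu06} D. Mugnolo, \emph{Abstract wave equations with acoustic boundary conditions}, Math. Nachr. \textbf{279} (2006), 299--318; arXiv:1008.0293.

\bibitem[MV24]{MV24} D. Mugnolo and E. Vitillaro, \emph{The wave equation with acoustic boundary conditions on non-locally reacting surfaces}, Mem. Amer. Math. Soc. \textbf{303} (2024); arXiv:2105.09219.

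\bibitem[MQ03]{MQ03} J.E. Mu\~noz Rivera and Y. Qin, \emph{Polynomial decay for the energy with an acoustic boundary condition}, Appl. Math. Lett. \textbf{16} (2003), 249--256.

\bibitem[Si95]{Si95} B. Simon, \emph{Operators with singular continuous spectrum: I. General operators}, Ann. of Math. \textbf{141} (1995), 131--145.

\bibitem[SF10]{SF10} B. Sz.-Nagy, C. Foia\c s, H. Bercovici, and L. K\'erchy, \emph{Harmonic Analysis of Operators on Hilbert Space}, 2nd ed., Springer-Verlag 2010.

\bibitem[Ta11]{Ta11} M.E. Taylor, \emph{Partial Differential Equations II}, 2nd ed., Springer-Verlag 2011.

\bibitem[Wa23]{Wa23} J. Wang, \emph{The scattering matrix for 0th order pseudodifferential operators}, Ann. Inst. Fourier \textbf{73} (2023); arXiv:1909.06484.

\bibitem[WZZ20]{WZZ20} D. Wei, Z. Zhang, and H. Zhu, \emph{Linear inviscid damping for the $\beta$-plane equation}, Comm. Math. Phys. \textbf{375} (2020), 127--174.

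\end{thebibliography}
\end{document}
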